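\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black,bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dsupp}{dsupp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\bOmega}{{\mathbf{\Omega}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fG}{\mathfrak{G}}
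\newcommand{\dtt}{d_{2\to 2}}
\newcommand{\deltt}{\delta_{2\to 2}}
\newcommand{\delGP}{\delta_\diamond}

\title[Graphexes and the weak kernel metric: short proofs]
{Short proofs of identifiability\\ and metrization for graphexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borgs, Chayes, Cohn, and Lov\'asz proved that the weak kernel metric
metrizes convergence in distribution of graphex processes, and that two
graphexes generate the same process exactly when, on their degree supports,
they are pullbacks of a single graphex. In this paper, we give short,
self-contained proofs of both theorems, for all graphexes over arbitrary
$\sigma$-finite measure spaces. The proofs need no compactness theorem,
counting lemma, or moment problem. Along the way, we show that Laplace
functionals are Lipschitz in the weak kernel metric, with constants that do
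not depend on the graphexes. The proof of identifiability uses no metric: it
reads the common graphex off one infinite sample by the law of large numbers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Graphexes are to sparse exchangeable random graphs what graphons are to dense
ones. They arise from Kallenberg's representation theorem for exchangeable
random measures \cite{Kal05}, and they entered the study of networks through
\cite{CF17,VR15,BCCH16}. A graphex $\cW$ has three parts: a graphon $W$ over a
$\sigma$-finite measure space, a function $S$, and a number $I$. The graphon
joins the points of a Poisson process, the function attaches leaves to these
points, and the number governs a supply of isolated edges. The result is a
growing family $(G_T(\cW))_{T\ge0}$ of finite random graphs.

Two basic questions about this model are when the graphs generated by a
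sequence of graphexes converge in distribution, which Veitch and Roy
\cite{VR16} call GP-convergence, and when two graphexes generate the same
process. For integrable graphexes with $S=0$ and $I=0$, the second question
was treated in \cite{BCCH16,JANSON16}, and Janson \cite{JANSON17} showed that
convergence in the cut metric is sufficient for GP-convergence. The two main
theorems of Borgs, Chayes, Cohn, and Lov\'asz \cite{BCCL18} answer both
questions in general. Their metrization theorem identifies GP-convergence
with convergence in an explicit distance, the weak kernel metric. Their
identifiability theorem says that equivalent graphexes are pullbacks of a
common graphex, once the points of degree zero are removed.

The proofs in \cite{BCCL18}, the only ones we know of in this generality,
occupy six sections and an appendix. Metric convergence is shown to imply
GP-convergence by a counting lemma, exponential moment bounds, and the
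solution of a moment problem for random graphs. The converse combines a
sampling lemma with a compactness theorem, which rests on nested regularity
partitions and martingale convergence. Identifiability is then derived from
the metric theory, through a weak limit of couplings and an extension of the
canonical graphons of \cite{LS10,JANSON13}.

In this paper, we replace this development by three short arguments. The first
shows that metric convergence implies GP-convergence. We differentiate the
Laplace functional of the graph along the segment between two graphexes, in
the manner of the Margulis--Russo formula (see \cite{LZ17} for such a formula
in the random connection model). The derivative splits into exactly the three
terms that define the kernel distance. Their coefficients are controlled by
the expected number of vertices that lie on every edge of a nonempty graph,
and this number is at most two. We obtain a bound that holds for all
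graphexes at once, with no truncation of degrees.

The second argument gives the converse. It follows the pattern of the dense
inverse counting lemma \cite{BCLSV08}: if two samples have nearly the same
law, then some finite graph is typical for both, and this graph tells us how
to couple the two spaces. The variance and four-cycle estimates that we use
also appear in \cite{BCCL18}. The savings come from cutting off large degrees
in a way that can be imitated on the sample, and from building the coupling
directly out of one partition of each space. Neither compactness nor the
triangle inequality for the weak kernel metric is needed.

The third argument proves identifiability and is independent of the other
two. Following Borgs, Chayes, and Lov\'asz \cite{BCL10}, we give each point
coordinates relative to random anchors. Their coordinates are values of $W$,
and their anchors are coupled by means of multigraph moments. Our coordinates
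are the degree and the codegrees with the anchors. These are visible in the
infinite graph, so two equivalent graphexes can simply share their anchors.
Codegrees also underlie the similarity distance of \cite{LS10}, and recovering
a space from one infinite sample by the law of large numbers is the idea of
Vershik's proof \cite{Ver98} of Gromov's reconstruction theorem.

As in \cite{BCCL18}, graphs have no loops, and the two theorems concern
unsigned graphexes. That paper has further results, on compactness, subgraph
densities, and uniform integrability, which we neither use nor reprove. We
assume only textbook probability and functional analysis.

\section{Definitions and statements of main results}\label{sec:defs}

The definitions are those of \cite{BCCL18}. Let $\bOmega=(\Omega,\cF,\mu)$ be
a $\sigma$-finite measure space, let $W\colon\Omega^2\to[0,1]$ be symmetric and
measurable, let $S\colon\Omega\to\RR_+$ be measurable, and let $I\in\RR_+$. The
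\emph{marginal} and the \emph{edge density} of $\cW=(W,S,I,\bOmega)$ are
\[
D_{\cW}(x)=\int W(x,y)\,d\mu(y)+S(x),\qquad
\rho(\cW)=\int W\,d\mu^2+2\int S\,d\mu+2I.
\]
We call $\cW$ \emph{integrable} if $\rho(\cW)<\infty$, and we put
$\dsupp\cW=\{D_{\cW}>0\}$. In the restriction $\cW|_{\Omega'}$ to a measurable
set $\Omega'$, we restrict $W$, $S$, and $\mu$, and keep $I$.

\begin{definition}\label{def:graphex}
The quadruple $\cW$ is a \emph{graphex} if $D_{\cW}<\infty$ almost everywhere
and $\cW|_{\Omega'}$ is integrable for some $\Omega'$ with
$\mu(\Omega\setminus\Omega')<\infty$.
\end{definition}

A graphex generates a random graph whose vertices $v$ have \emph{birth times}
$t_v\in\RR_+$ and \emph{features} $x_v$. Let $\lambda$ be Lebesgue measure. The
\emph{Poisson points} $(t_v,x_v)$ form a Poisson process of intensity
$\lambda\times\mu$. Given these, three kinds of edges are drawn, all
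independently.
\begin{enumerate}
\item Distinct Poisson points $u,v$ are joined with probability $W(x_u,x_v)$.
\item Each Poisson point $v$ is joined to new \emph{leaves}, whose birth times
form a Poisson process of rate $S(x_v)$ on $\RR_+$.
\item Each point $(t,t')$ of a Poisson process of intensity $I\lambda^2$ on
$\RR_+^2$ gives a \emph{dust edge} between two new vertices born at $t$ and $t'$.
\end{enumerate}
The new vertices in (2) and (3) have feature $\infty$. Let $\cG_\infty(\cW)$
be the graph formed by all the edges and their endpoints, labeled by birth
times only. Let $\cG_T(\cW)$ be the subgraph formed by the edges with both
ends born in $[0,T]$, and let $G_T(\cW)$ be its isomorphism class. The latter
lies almost surely in the countable discrete set $\fG_0$ of finite graphs
without isolated vertices.

We identify a labeled graph with its \emph{adjacency measure}, the point
process on $\RR_+^2$ with points $(t,t')$ and $(t',t)$ for each edge
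$\{t,t'\}$. Birth times in $[0,T]$ are independent uniform marks, so
$\cG_T(\cW)$ is distributed as $G_T(\cW)$ with independent uniform labels. In
particular, the laws of the graphs $G_T(\cW)$ determine that of
$\cG_\infty(\cW)$. We say that $\cW_n$ is \emph{GP-convergent} to $\cW$ if
$G_T(\cW_n)\to G_T(\cW)$ in distribution for every $T$; see
\cite[Theorem~3.1]{JANSON17} for the other usual forms of this definition.

The \emph{pullback} $\cW^\phi$ under a measure-preserving map $\phi$ into
$\bOmega$ has parts $W^\phi(x,y)=W(\phi(x),\phi(y))$, $S^\phi(x)=S(\phi(x))$,
and $I$. The identifiability theorem, which we prove in
Section~\ref{sec:identify}, reads as follows.

\begin{theorem}[{\cite[Theorem~2.5]{BCCL18}}]\label{thm:identify}
For graphexes $\cW_1$ and $\cW_2$, the following are equivalent.
\begin{enumerate}
\item $G_T(\cW_1)$ and $G_T(\cW_2)$ have the same law for every $T$.
\item There are a graphex $\widehat{\cW}$ over a $\sigma$-finite space
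$\widehat\Omega$ and measure-preserving maps
$\phi_i\colon\dsupp\cW_i\to\widehat\Omega$ with
$\cW_i|_{\dsupp\cW_i}=\widehat{\cW}^{\phi_i}$ almost everywhere for $i=1,2$.
\end{enumerate}
\end{theorem}

We turn to the metrics. A square-integrable kernel $R$ acts as an integral
operator on $L^2$, with operator norm $\|R\|_{2\to2}\le\|R\|_2$. We write
$R_x=R(x,\cdot)$ and $f\circ R\circ g=\int f(x)R(x,y)g(y)\,d\mu^2$. A graphex
is \emph{in $L^1\cap L^2$} if it is integrable and its marginal is in $L^2$.
For two such graphexes over the same space, $\dtt(\cW_1,\cW_2)$ is the least
$c\ge0$ such that
\begin{equation}\label{eq:d22}
\|W_1-W_2\|_{2\to2}\le c,\qquad
\|D_{\cW_1}-D_{\cW_2}\|_2\le c^2,\qquad
|\rho(\cW_1)-\rho(\cW_2)|\le c^3.
\end{equation}
A \emph{trivial extension} of a graphex adjoins a $\sigma$-finite space and
extends $W$ and $S$ by zero. A \emph{coupling} of two measures is a measure on
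the product space that has them as its marginals. For measurable
$h\colon\Omega\to[0,1]$, let $\cW[h]$ be $\cW$ with $\mu$ replaced by $h\mu$.

\begin{definition}
For graphexes $\cW_1,\cW_2$ in $L^1\cap L^2$, take trivial extensions of
infinite total mass. The \emph{kernel distance} $\deltt(\cW_1,\cW_2)$ is the
infimum, over all couplings of the extended measures, of the $\dtt$-distance
between the pullbacks under the two projections.

For arbitrary graphexes, the \emph{weak kernel distance}
$\delGP(\cW_1,\cW_2)$ is the infimum of all $c\ge0$ for which there are
$h_i\colon\Omega_i\to[0,1]$, $i=1,2$, such that
$\int(1-h_i)\,d\mu_i\le c^2$, the graphexes $\cW_i[h_i]$ are in $L^1\cap L^2$,
and $\deltt(\cW_1[h_1],\cW_2[h_2])\le c$.
\end{definition}

It is shown in \cite{BCCL18} that the choice of extensions does not matter.
We will not need this, since our estimates hold for every choice. The
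metrization theorem is proved at the end of Section~\ref{sec:sampling}.

\begin{theorem}[{\cite[Theorems~2.18 and~2.13]{BCCL18}}]\label{thm:metrize}
Graphexes $\cW_n$ are GP-convergent to a graphex $\cW$ if and only if
$\delGP(\cW_n,\cW)\to0$. If the marginals of $\cW$ and all $\cW_n$ have a
common bound, this is also equivalent to $\deltt(\cW_n,\cW)\to0$.
\end{theorem}

We prove one direction in a quantitative form. For a symmetric measurable
function $U\colon[0,T]^2\to[0,1]$, define the \emph{Laplace functional}
\[
Z_U(\cW)=\EE\prod_{\{t,t'\}\in E(\cG_T(\cW))}\bigl(1-U(t,t')\bigr).
\]

\begin{theorem}\label{thm:laplace}
If $\cW_0$ and $\cW_1$ are graphexes with $\delGP(\cW_0,\cW_1)<c$, then for all
$T$ and $U$,
\[
|Z_U(\cW_0)-Z_U(\cW_1)|\le 2Tc+2Tc^2+T^2c^3.
\]
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

In this section, we collect some elementary facts. Our main tool is the
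\emph{Mecke formula} \cite[Theorem~4.4]{LP17}: if $\eta$ is a Poisson process
with $\sigma$-finite intensity $\nu$ and $f\ge0$ is measurable, then
\[
\EE\sum_{z_1,\dots,z_k}f(z_1,\dots,z_k,\eta)
=\int\EE f(z_1,\dots,z_k,\eta+\delta_{z_1}+\dots+\delta_{z_k})\,d\nu^k,
\]
where the sum is over $k$-tuples of distinct points of $\eta$. The same holds
for signed $f$ under absolute convergence. We apply it to conditional
expectations given the Poisson points, so the inserted points receive edges
and leaves by the usual rules. For a point inserted with feature $x$, the
birth times of its neighbors form a Poisson process of rate $D_{\cW}(x)$.

The law of $\cG_\infty(\cW)$ is unchanged by pullbacks, since the image of a
Poisson process is Poisson. It is also unchanged by modifications on null
sets, trivial extensions, and restriction to $\dsupp\cW$, since the expected
number of edges affected is zero. Passing from $\cW$ to $\cW[h]$ amounts to
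keeping each Poisson point $v$ independently with probability $h(x_v)$.

Pullbacks preserve kernel norms as well. Indeed, $Jf=f^\phi$ is an isometry of
$L^2$ spaces, and the operator with kernel $R^\phi$ is $JRJ^*$, as one checks
on product kernels and extends by $L^2$ approximation.

\begin{lemma}\label{lem:finite}
For every graphex and every $K>0$, the restriction to $\{D_{\cW}\le K\}$ is
integrable and $\mu(D_{\cW}>K)<\infty$.
\end{lemma}

\begin{proof}
With $\Omega'$ as in Definition~\ref{def:graphex}, let
$\Omega_L=\Omega'\cup\{D_{\cW}\le L\}$. Then
$\rho(\cW|_{\Omega_L})\le\rho(\cW|_{\Omega'})+2L\mu(\Omega\setminus\Omega')<\infty$,
which gives the first claim. As $L\to\infty$ we have
$\mu(\Omega\setminus\Omega_L)\to0$, so we can make this measure at most $K/2$.
On $\Omega_L$, the function $D_{\cW}$ then exceeds the integrable marginal of
$\cW|_{\Omega_L}$ by at most $K/2$, and Markov's inequality gives the second
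claim.
\end{proof}

In particular, a graphex with bounded marginal is in $L^1\cap L^2$. Write
$e(G)$ for the number of edges of $G$. Let $V_T$ consist of the vertices of
$\cG_T$ together with all other Poisson points born in $[0,T]$, and let
$\deg v$ be the number of edges of $\cG_T$ at $v$. Marginals and other
functions of the features are taken to be zero at $\infty$.

\begin{lemma}\label{lem:moments}
If $\cW$ is in $L^1\cap L^2$, $\rho=\rho(\cW)$, and $f\in L^2(\mu)$, then
\begin{gather}
\EE\,e(G_T)=T^2\rho/2,\qquad
\Var e(G_T)=T^2\rho/2+T^3\|D_{\cW}\|_2^2,\label{eq:edges}\\
\EE\sum_{v\in V_T}\bigl(\deg v-Tf(x_v)\bigr)^2
=T^3\|D_{\cW}-f\|_2^2+T^2\rho.\label{eq:degrees}
\end{gather}
\end{lemma}

\begin{proof}
By the Mecke formula, the expected numbers of edges, of ordered pairs of
disjoint edges, and of ordered pairs of distinct edges with a common vertex
are $T^2\rho/2$, $(T^2\rho/2)^2$, and $T\int(TD_{\cW})^2$. This gives
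\eqref{eq:edges}. In \eqref{eq:degrees}, the Poisson points contribute
$T\int\bigl(T^2(D_{\cW}-f)^2+TD_{\cW}\bigr)$, and the vertices with feature
$\infty$ contribute $T^2(\int S+2I)$.
\end{proof}

\begin{lemma}\label{lem:coupling}
Let $P_0,\dots,P_m$ and $P'_0,\dots,P'_{m'}$ be measurable partitions of two
spaces with $\sigma$-finite measures $\mu$ and $\mu'$. Let $(\gamma_{ij})$ be a
nonnegative matrix with row sums $\mu(P_i)$ and column sums $\mu'(P'_j)$, in
which $\gamma_{00}=\infty$ and all other entries are finite. Then some
coupling $\nu$ of $\mu$ and $\mu'$ has $\nu(P_i\times P'_j)=\gamma_{ij}$.
\end{lemma}

\begin{proof}
Split $\gamma_{00}$ as $1+1+\cdots$, and list these terms and the other nonzero
entries as $a_1,a_2,\dots$, with $a_k$ in position $(i_k,j_k)$. A
$\sigma$-finite measure is a countable sum of finite measures. By cutting the
summands into scalar multiples and regrouping, we can write it as a sum of
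measures with any prescribed finite masses of the correct total. Hence
$\mu=\sum a_k\alpha_k$ and $\mu'=\sum a_k\alpha'_k$ for probability measures
$\alpha_k$ on $P_{i_k}$ and $\alpha'_k$ on $P'_{j_k}$. Take
$\nu=\sum a_k\,\alpha_k\times\alpha'_k$.
\end{proof}

\section{Tightness}\label{sec:tight}

Here we show how to reduce a GP-convergent sequence to one with bounded
marginals and bounded edge densities. Throughout the section, $\cW_n$ is
GP-convergent to $\cW_\infty$, we write $D_n=D_{\cW_n}$, and suprema over $n$
include $n=\infty$. Since $\fG_0$ is countable, the laws of $G_T(\cW_n)$
converge in total variation and form a tight family.

\begin{lemma}\label{lem:tight}
We have $\sup_n\mu_n(D_n>K)\to0$ as $K\to\infty$. If the marginals have a
common bound, then $\rho(\cW_n)\to\rho(\cW_\infty)<\infty$.
\end{lemma}

\begin{proof}
With probability $1-e^{-\mu_n(D_n>K)}$, some Poisson point $v$ born in $[0,1]$
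has $D_n(x_v)>K$. If $K\ge8$, then by Chebyshev's inequality the first such
point has, with conditional probability at least $1/2$, at least $K/2$
neighbors born in $(1,2]$. Thus
\[
1-e^{-\mu_n(D_n>K)}\le2\,\PP\bigl[e(G_2(\cW_n))\ge K/2\bigr],
\]
and the first claim follows from tightness.

If $D_n\le K$ for all $n$, then by \eqref{eq:edges} the variable
$e(G_1(\cW_n))$ has mean $\rho(\cW_n)/2$ and variance at most
$(K+1)\rho(\cW_n)$. If the means were unbounded, Chebyshev's inequality would
contradict tightness. So these variables are bounded in $L^2$, and their
convergence in distribution implies convergence of their means.
\end{proof}

\begin{lemma}\label{lem:truncate}
Let $K>0$, and let $\psi\colon\RR_+\to[0,1]$ equal $1$ on $[0,K]$, vanish on
$[K+1,\infty)$, and be linear in between. Then $\cW_n[\psi(D_n)]$ is
GP-convergent to $\cW_\infty[\psi(D_\infty)]$.
\end{lemma}

\begin{proof}
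Fix $T$. We obtain $G_T(\cW_n[\psi(D_n)])$ from $\cG_T(\cW_n)$ by keeping each
vertex $v$ with probability $\psi(D_n(x_v))$, and then dropping isolated
vertices and labels. Define $H_{n,L}$ in the same way with the probabilities
$\psi(N_v/L)$, where $N_v$ counts the neighbors of $v$ born in $(T,T+L]$. In
law, $H_{n,L}$ is obtained from $G_{T+L}(\cW_n)$ by a random procedure that
does not depend on $n$. Hence $H_{n,L}\to H_{\infty,L}$ in total variation for
each $L$.

Given $\cG_T(\cW_n)$ and its features, $N_v$ is Poisson with mean $La$, where
$a=D_n(x_v)$. The conditional expectation of $|\psi(N_v/L)-\psi(a)|$ is at most
$\sqrt{a/L}$ because $\psi$ is $1$-Lipschitz. For $a>2K+2$, it is also at most
$\PP[N_v<La/2]\le4/(La)$. It therefore has a bound $\eps_L$, independent of
$a$, that tends to zero as $L\to\infty$. Using the same uniform variable for
the two decisions about each vertex, we make the two graphs agree except with
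probability
\[
\EE\min\bigl\{1,\eps_L|V(G_T(\cW_n))|\bigr\}.
\]
By tightness, this tends to zero as $L\to\infty$, uniformly in $n$.
\end{proof}

\section{Regularity lemma}\label{sec:reg}

In this section, we prove a weak regularity lemma in the sense of Frieze and
Kannan \cite{FK99}. The method of rounding eigenfunctions is taken from the
dense theory; see Szegedy \cite{Sz11}.

For $K\ge1$, call $\cW$ \emph{$K$-bounded} if $\|D_{\cW}\|_\infty\le K$ and
$\rho(\cW)\le K$. Then $\|W\|_2^2\le K$ and $\|D_{\cW}\|_2\le K$. Let
$\cP=(P_0,\dots,P_m)$ be a measurable partition of $\Omega$ with
$0<\mu(P_i)<\infty$ for $i\ge1$; the part $P_0$ may be empty. Let $W_{\cP}$ and
$D_{\cP}$ be the step functions obtained by averaging $W$ over $P_i\times P_j$
and $D_{\cW}$ over $P_i$ for $i,j\ge1$, with value zero when an index is $0$. If
$\Pi$ is the orthogonal projection onto the span of $1_{P_1},\dots,1_{P_m}$,
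then $W_{\cP}=\Pi W\Pi$ and $D_{\cP}=\Pi D_{\cW}$.

\begin{lemma}\label{lem:regularity}
For $K\ge1$ and $0<\eps<1$, there is $M$ such that every $K$-bounded graphex
has a partition $\cP$ with $m\le M$, $\mu(\Omega\setminus P_0)\le M$, and
\[
\|W-W_{\cP}\|_{2\to2}\le\eps,\qquad\|D_{\cW}-D_{\cP}\|_2\le\eps.
\]
\end{lemma}

\begin{proof}
Put $\theta=\eps/4$. The self-adjoint Hilbert--Schmidt operator $W$ has
$r\le K/\theta^2$ eigenvalues of absolute value greater than $\theta$, with
orthonormal eigenfunctions $f_1,\dots,f_r$. Let $g_k=Wf_k$, so that
$\|W-\sum_{k=1}^r g_k\otimes f_k\|_{2\to2}\le\theta$. By the Cauchy--Schwarz
inequality, $|g_k(x)|\le\|W_x\|_2\le K$ almost everywhere and
$\|g_k\|_1\le\int D_{\cW}|f_k|\le K$. The function $g_0=D_{\cW}$ also has
$L^\infty$ and $L^1$ norms at most $K$.

Round each $g_k$ toward zero to a multiple of $\tau>0$. The resulting function
$\bar g_k$ takes at most $2K/\tau+1$ values, vanishes outside a set of measure
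at most $K/\tau$, and satisfies $\|g_k-\bar g_k\|_2^2\le\tau\|g_k\|_1\le\tau K$.
Let $P_1,\dots,P_m$ be the level sets of $(\bar g_0,\dots,\bar g_r)$ that have
positive measure and a nonzero value, and let $P_0$ be the rest. Then
$\|(1-\Pi)g_k\|_2\le\sqrt{\tau K}$ for $0\le k\le r$.

Choose $\tau$ so that $(K/\theta^2)\sqrt{\tau K}=\theta$. The case $k=0$ gives
the bound on $D_{\cW}-D_{\cP}$. The other cases give
$\|(1-\Pi)W\|_{2\to2}\le2\theta$, so that
$W-\Pi W\Pi=(1-\Pi)W+\Pi W(1-\Pi)$ has norm at most $4\theta$. Finally, $m$ and
$\mu(\Omega\setminus P_0)$ are bounded in terms of $K$ and $\eps$.
\end{proof}

\section{Laplace functionals}\label{sec:laplace}

In this section, we prove Theorem~\ref{thm:laplace} and deduce that metric
convergence implies GP-convergence. Both follow from the next lemma, and
neither uses Sections~\ref{sec:tight} and~\ref{sec:reg}.

\begin{lemma}\label{lem:interpolate}
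Let $\cW_0$ and $\cW_1$ be graphexes in $L^1\cap L^2$ over the same space, with
$\dtt(\cW_0,\cW_1)<c$. Then $|Z_U(\cW_0)-Z_U(\cW_1)|\le2Tc+T^2c^3$.
\end{lemma}

\subsection{Proof of the interpolation lemma}

Write $\Delta W$, $\Delta S$, $\Delta I$, $\Delta D$, and $\Delta\rho$ for the
changes in the three parts, the marginal, and the edge density from $\cW_0$ to
$\cW_1$. For $g,g'\colon\Omega\to[0,1]$, set
\[
Q(g,g')=g\circ\Delta W\circ g'+\int(g+g')\,\Delta S\,d\mu+2\Delta I.
\]
Expanding around the constant function $1$, as is done for edge densities in
\cite[Section~3]{BCCL18}, gives
\[
Q(1-r,1-r')=\Delta\rho-\int(r+r')\,\Delta D\,d\mu+r\circ\Delta W\circ r'.
\]
The three bounds in \eqref{eq:d22} therefore imply
\begin{equation}\label{eq:Q}
|Q(1-r,1-r')|\le c\,(c+\|r\|_2)(c+\|r'\|_2).
\end{equation}

For $s\in[0,1]$, let $\cW_s=(1-s)\cW_0+s\cW_1$, with parts $W_s,S_s,I_s$. Let
$H_s$ be obtained from $\cG_T(\cW_s)$ by keeping each edge $\{t,t'\}$
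independently with probability $U(t,t')$. Then $Z_U(\cW_s)$ is the probability
that $H_s$ has no edges. Put $u(t)=\int_0^TU(t,t')\,dt'$. Given the Poisson
points $(t_i,x_i)$ born in $[0,T]$, this probability is
\[
w_s=e^{-I_s\|U\|_1}\prod_ie^{-u(t_i)S_s(x_i)}
\prod_{i<j}\bigl(1-U(t_i,t_j)W_s(x_i,x_j)\bigr).
\]
Inserting a point $(t,x)$ multiplies $w_s$ by the conditional probability that
the new point has no edge in $H_s$, namely
\[
g_t(x)=e^{-u(t)S_s(x)}\prod_i\bigl(1-U(t,t_i)W_s(x,x_i)\bigr).
\]

All factors of $w_s$ lie in $[0,1]$. As $\cW_0$ and $\cW_1$ are integrable, the
suprema over $s$ of the absolute derivatives of the factors have a sum with
finite expectation. By dominated convergence, we may apply the product rule
under the expectation and integrate over $s$. We use the Mecke formula with
one point for the factors containing $S_s$, and with two points for those
containing $W_s$. By the symmetry of $U$, the result is
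\begin{equation}\label{eq:russo}
Z_U(\cW_0)-Z_U(\cW_1)=\frac12\int_0^1
\EE\Bigl[w_s\int_{[0,T]^2}U(t,t')\,Q(g_t,g_{t'})\,dt\,dt'\Bigr]\,ds.
\end{equation}

Let $r_t=1-g_t$. By \eqref{eq:Q}, the Cauchy--Schwarz inequality, and
$\|r_t\|_2^2\le\|r_t\|_1$, the inner integral has absolute value at most
\[
c\Bigl(\int_0^T(c+\|r_t\|_2)\,dt\Bigr)^2
\le2T^2c^3+2Tc\int_0^T\|r_t\|_1\,dt.
\]
It remains to show that
\begin{equation}\label{eq:two}
\int_0^T\!\!\int_\Omega\EE[w_s\,r_t(x)]\,d\mu(x)\,dt\le2.
\end{equation}
The integrand is the probability that, after $(t,x)$ is inserted, $H_s$ has at
least one edge and all its edges contain the inserted point. By the Mecke
formula, the integral is the expected number of Poisson points $v$ such that
$H_s$ has an edge and all its edges contain $v$. An edge has two ends, so
there are never more than two such points. This proves \eqref{eq:two} and
Lemma~\ref{lem:interpolate}.\qed

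\subsection{From metric convergence to GP-convergence}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
There are $h_i$ with $\int(1-h_i)\,d\mu_i\le c^2$ and
$\deltt(\cW_0[h_0],\cW_1[h_1])<c$. Trivial extensions and pullbacks do not
change $Z_U$, so the bound of Lemma~\ref{lem:interpolate} applies to
$\cW_0[h_0]$ and $\cW_1[h_1]$. Passing from $\cW_i$ to $\cW_i[h_i]$ deletes a
Poisson point born in $[0,T]$ with probability at most $Tc^2$, and so changes
$Z_U$ by at most $Tc^2$.
\end{proof}

\begin{corollary}\label{cor:forward}
If $\delGP(\cW_n,\cW)\to0$, then $\cW_n$ is GP-convergent to $\cW$.
\end{corollary}

\begin{proof}
Fix $T>0$, and let $p_n$ and $p$ be the laws of $G_T(\cW_n)$ and $G_T(\cW)$. It
suffices to show that every pointwise subsequential limit $q$ of $p_n$ equals
$p$. Apply Theorem~\ref{thm:laplace} with $U$ a constant $\theta\in(0,1)$.
Only finitely many graphs in $\fG_0$ have a given number of edges, so we get
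\[
\sum_Gq(G)(1-\theta)^{e(G)}=\sum_Gp(G)(1-\theta)^{e(G)}.
\]
Letting $\theta\to0$ shows that $q$ is a probability measure, and hence the
subsequence converges in total variation.

Now label graphs with laws $p$ and $q$ uniformly from $[0,T]$, and let $\xi_p$
and $\xi_q$ be their adjacency measures. Theorem~\ref{thm:laplace} with
$U(t,t')=1-e^{-f(t,t')-f(t',t)}$ gives
$\EE e^{-\int f\,d\xi_p}=\EE e^{-\int f\,d\xi_q}$ for every measurable $f\ge0$.
These expectations determine the law of a point process
\cite[Proposition~2.10]{LP17}, and the adjacency measure determines the graph.
Thus $p=q$.
\end{proof}

\section{Sampling}\label{sec:sampling}

This section completes the proof of Theorem~\ref{thm:metrize}. We first show
that a large sample is likely to resemble the step functions of
Lemma~\ref{lem:regularity}, and then couple two graphexes along a sample that
resembles both.

Given $T>0$ and $G\in\fG_0$, number the vertices $1,2,\dots$ and assign to
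vertex $v$ the interval $J_v=[(v-1)/T,v/T)$. Let $W_G$ be the kernel on $\RR_+$
that equals $1$ on $J_u\times J_v$ when $u$ and $v$ are adjacent, and $0$
elsewhere. Let $D_G$ equal $\deg v/T$ on $J_v$, and $0$ elsewhere. For a
partition $\cP$ and a measurable map $\chi\colon\RR_+\to\{0,\dots,m\}$, let
$W_{\cP}^\chi(s,t)$ be the value of $W_{\cP}$ on
$P_{\chi(s)}\times P_{\chi(t)}$, which is zero when an index is $0$, and define
$D_{\cP}^\chi$ likewise. We say that $G$ \emph{fits $(\cW,\cP)$ within $\delta$}
if some $\chi$ satisfies $\lambda(\chi=i)=\mu(P_i)$ for all $i\ge1$ and
\[
\|W_G-W_{\cP}^\chi\|_{2\to2}\le\delta,\qquad\|D_G-D_{\cP}^\chi\|_2\le\delta.
\]
This property does not depend on the numbering of the vertices.

\begin{lemma}\label{lem:sampling}
For $K\ge1$ and $0<\eps<1$, there is $T$ with the following property. If $\cW$
is $K$-bounded and $\cP$ is as in Lemma~\ref{lem:regularity}, then $G_T(\cW)$
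fits $(\cW,\cP)$ within $5K\sqrt\eps$ with probability at least $3/4$.
\end{lemma}

\subsection{Proof of the sampling lemma}

All error terms below refer to $T\to\infty$, with constants depending only on
$K$ and $\eps$. Write $G=G_T(\cW)$. For $i\ge1$, let $N_i$ count the Poisson
points in $[0,T]\times P_i$. The sum $N=\sum_{i\ge1}N_i$ is Poisson with mean
at most $TM$. Define a symmetric matrix on $V_T$ with zero diagonal by
\[
B_{uv}=1_{\{uv\in E(G)\}}-W_{\cP}(x_u,x_v)\qquad(u\ne v).
\]
It has finitely many nonzero entries, and its operator norm satisfies
$\|B\|^4\le\tr B^4$.

Expand the trace as a sum over closed walks of length four. The walks with a
repeated vertex contribute at most
\[
2\sum_v\Bigl(\sum_uB_{uv}^2\Bigr)^2\le4\sum_v(\deg v)^2+4N^3,
\]
which has expectation $O(T^3)$ by \eqref{eq:degrees} with $f=0$. A walk through
four distinct vertices contributes only if all four are Poisson points,
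because any other row of $B$ has just one nonzero entry. Put $R=W-W_{\cP}$, and
note that $\|R\|_2^2\le\|W\|_2^2\le K$. By the Mecke formula, these walks have
expected contribution
\[
T^4\int R(x_1,x_2)R(x_2,x_3)R(x_3,x_4)R(x_4,x_1)\,d\mu^4
\le T^4\|R\|_{2\to2}^2\|R\|_2^2\le T^4K\eps^2.
\]
Here the integral is the squared Hilbert--Schmidt norm of the square of the
operator $R$, and absolute convergence follows from $W+W_{\cP}\in L^2$. Thus
\begin{equation}\label{eq:B}
\EE\|B/T\|^4\le K\eps^2+O(1/T).
\end{equation}

Give further intervals $J_v$ of length $1/T$ to those of the $N$ points that
are not vertices of $G$. Let $\chi_0=i$ on $J_v$ if $x_v\in P_i$ with $i\ge1$,
and let $\chi_0=0$ on the rest of $\RR_+$. The matrix of values of
$W_G-W_{\cP}^{\chi_0}$ differs from $B$ by a diagonal matrix with entries in
$[-1,0]$. This and \eqref{eq:degrees} with $f=D_{\cP}$ give
\[
\|W_G-W_{\cP}^{\chi_0}\|_{2\to2}\le\frac{\|B\|+1}{T},\qquad
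\EE\|D_G-D_{\cP}^{\chi_0}\|_2^2\le\eps^2+\frac KT.
\]
By \eqref{eq:B} and Markov's inequality, both norms are at most $4K\sqrt\eps$
with probability at least $7/8-o(1)$.

It remains to correct the sizes of the classes. The total discrepancy
$\beta=\sum_{i\ge1}|N_i/T-\mu(P_i)|$ has expectation at most $M\sqrt{M/T}$.
Move the surplus of each class $i\ge1$ to class $0$, and fill each deficit from
class $0$, which has infinite measure. This gives a map $\chi$ with the
required class sizes that differs from $\chi_0$ on a set of measure at most
$\beta$. Both maps vanish outside a set of measure at most $M+\beta$, so
\[
\|W_{\cP}^\chi-W_{\cP}^{\chi_0}\|_2^2\le2\beta(M+\beta),\qquad
\|D_{\cP}^\chi-D_{\cP}^{\chi_0}\|_2^2\le K^2\beta.
\]
Both bounds are at most $K^2\eps$ with probability $1-o(1)$, so any
sufficiently large $T$ works.\qed

\subsection{Proof of Theorem~\ref{thm:metrize}}

We begin with the case of bounded marginals.

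\begin{proposition}\label{prop:bounded}
If $\cW_n$ is GP-convergent to $\cW$ and all the marginals have a common bound,
then $\deltt(\cW_n,\cW)\to0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tight}, $\rho(\cW_n)\to\rho(\cW)$, and so all the graphexes
are $K$-bounded for some $K$. Fix $0<\eps<1$. Take partitions $\cP$ for $\cW$
and $\cP_n$ for $\cW_n$ from Lemma~\ref{lem:regularity}, and take $T$ from
Lemma~\ref{lem:sampling}. For large $n$, the laws of $G_T(\cW_n)$ and
$G_T(\cW)$ differ by less than $1/2$ on every set. Hence some graph $G$ fits
both $(\cW,\cP)$ and $(\cW_n,\cP_n)$ within $5K\sqrt\eps$. If $\chi$ and
$\chi_n$ are the corresponding maps, then
\begin{equation}\label{eq:common}
\|W_{\cP}^\chi-(W_n)_{\cP_n}^{\chi_n}\|_{2\to2}\le10K\sqrt\eps,
\end{equation}
and the step functions of the marginals obey the same bound in $L^2$.

Take any trivial extensions of infinite mass, and add the new points to the
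parts with index $0$. Apply Lemma~\ref{lem:coupling} with
$\gamma_{ij}=\lambda(\chi=i,\ \chi_n=j)$ to get a coupling $\nu$. The norm of a
step function depends only on its values and on the measures of its steps.
Therefore \eqref{eq:common} and its analogue for the marginals also hold for
the step functions pulled back to the product space with measure $\nu$. Since
pullbacks preserve norms, Lemma~\ref{lem:regularity} shows that on this space
the two graphons differ by at most $10K\sqrt\eps+2\eps$ in kernel norm, and the
two marginals by at most as much in $L^2$. As $\eps$ is arbitrary and the edge
densities converge, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metrize}]
Corollary~\ref{cor:forward} gives one direction. For the other, suppose that
$\cW_n$ is GP-convergent to $\cW=\cW_\infty$, and let $c>0$. By
Lemma~\ref{lem:tight}, there is $K$ with $\mu_n(D_{\cW_n}>K)\le c^2$ for all
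$n\le\infty$. Put $h_n=\psi(D_{\cW_n})$ with $\psi$ as in
Lemma~\ref{lem:truncate}. Then $\int(1-h_n)\,d\mu_n\le c^2$, and the marginal
of $\cW_n[h_n]$ is at most $K+1$ almost everywhere for $h_n\mu_n$.
Lemma~\ref{lem:truncate} and Proposition~\ref{prop:bounded} give
$\deltt(\cW_n[h_n],\cW[h_\infty])\to0$. Thus $\delGP(\cW_n,\cW)\le c$ for all
large $n$.

The statement about bounded marginals follows from
Proposition~\ref{prop:bounded}, Corollary~\ref{cor:forward}, and the
inequality $\delGP\le\deltt$.
\end{proof}

\section{Identifiability}\label{sec:identify}

We now prove Theorem~\ref{thm:identify}, using only
Section~\ref{sec:prelim}. We first show that a graphex can be rebuilt from two
measures attached to a sufficiently rich family of anchors. We then show that
both measures can be read from the infinite graph. Until the final proof,
$\cW$ is a graphex over a standard Borel space with $0<D_{\cW}<\infty$
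everywhere. Thus $L^2(\mu)$ is separable, and it contains every section $W_x$
because $W^2\le W$.

\subsection{Coordinates from anchors}

Given a countable family $(x_a)_{a\in F}$ in $\Omega$, define
\[
\phi\colon\Omega\to\widehat\Omega=(0,\infty)\times\RR^F,\qquad
\phi(x)=\bigl(D_{\cW}(x),\,(\langle W_x,W_{x_a}\rangle)_{a\in F}\bigr).
\]
We write the points of $\widehat\Omega$ as $z=(z_*,(z_a)_{a\in F})$. Let
$\widehat\mu$ be the image of $\mu$ under $\phi$, and let $\kappa$ be the image
of $W\,d\mu^2$ under $\phi\times\phi$. By Lemma~\ref{lem:finite},
$\widehat\mu(z_*>q)<\infty$ for all $q>0$, so $\widehat\mu$ is $\sigma$-finite.
Since $\kappa\le\widehat\mu^2$, we can define
\begin{equation}\label{eq:quotient}
\widehat W=\frac{d\kappa}{d\widehat\mu^2},\qquad
\widehat S(z)=\max\Bigl\{0,\ z_*-\int\widehat W(z,z')\,d\widehat\mu(z')\Bigr\},
\end{equation}
with $\widehat W$ symmetric and $[0,1]$-valued. Let
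$\widehat{\cW}=(\widehat W,\widehat S,I,(\widehat\Omega,\widehat\mu))$. The
computation with conditional expectations in the next proof is that of
\cite[Section~3]{BCL10}.

\begin{lemma}\label{lem:quotient}
Suppose that for almost every $x$, the section $W_x$ lies in the $L^2$ closure
of $\{W_{x_a}:a\in F\}$. Then $\widehat{\cW}$ is a graphex and
$\cW=\widehat{\cW}^\phi$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\cA$ be the $\sigma$-algebra generated by $\phi$. For $f\in L^2(\mu)$, the
function $x\mapsto\langle W_x,f\rangle$ agrees almost everywhere with an
$\cA$-measurable function. This is clear when $f$ is a finite linear
combination of the $W_{x_a}$, and it passes to their closed span by pointwise
limits. For $f$ orthogonal to that span, the function vanishes almost
everywhere.

Let $A,B\subseteq\Omega$ have finite measure. Since $\mu$ is $\sigma$-finite on
$\cA$, the indicators $1_A$ and $1_B$ have conditional expectations $p$ and $q$
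given $\cA$, which are nonnegative and lie in $L^2(\mu)$. Then
\[
1_A\circ W\circ1_B=p\circ W\circ1_B=p\circ W\circ q
=p\circ\widehat W^\phi\circ q=1_A\circ\widehat W^\phi\circ1_B.
\]
The first two equalities use the previous paragraph with $f=1_B$ and $f=p$.
The third holds by the definition of $\kappa$, as $p$ and $q$ are functions of
$\phi$. The fourth holds because $\widehat W^\phi$ is
$\cA\times\cA$-measurable. Hence $W=\widehat W^\phi$ almost everywhere, and
\eqref{eq:quotient} then gives $S=\widehat S^\phi$ almost everywhere. The
marginal of $\widehat{\cW}$ is therefore $z_*$ almost everywhere, and
Lemma~\ref{lem:finite}, applied to $\cW$, shows that the set $\{z_*\le1\}$
meets the requirement of Definition~\ref{def:graphex}.
\end{proof}

\subsection{Reading the graphex from the graph}

Call a Poisson point an \emph{anchor} if it is born in $[2k,2k+1)$ for some
integer $k\ge0$, and a \emph{probe of round $k$} if it is born in
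$[2k+1,2k+2)$. Let $F$ be the set of birth times of the anchors, and use their
features to define $\phi$, $\widehat\mu$, and $\kappa$. A \emph{box} is a subset
of $\widehat\Omega$ of the form
\[
\{z_*>q,\ z_{a_1}>q_1,\ \dots,\ z_{a_\ell}>q_\ell\},
\]
where $\ell\ge0$, $a_j\in F$, and $q>0$ and the $q_j$ are rational. The boxes
form a countable $\pi$-system that generates the product $\sigma$-algebra. The
\emph{rate} of a set of vertices is the limit, as $T\to\infty$, of the number
of its members born in $[0,T]$ divided by $T$. That degrees distinguish the
three kinds of edges, as in (a) below, was observed by Janson
\cite[Remark~5.4]{JANSON16}.

\begin{lemma}\label{lem:read}
Almost surely, the following hold in $\cG_\infty(\cW)$.
\begin{enumerate}[(a)]
\item The Poisson points are exactly the vertices of infinite degree. The
number of isolated edges with both ends born in $[k,k+1)$, averaged over
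$0\le k<n$, tends to $I$ as $n\to\infty$.
\item For every probe $v$, the coordinates of $\phi(x_v)$ are the rate of the
neighbors of $v$ and the rates of the common neighbors of $v$ and each anchor.
\item For all boxes $B$ and $B'$, the number of probes $v$ of round $k$ with
$\phi(x_v)\in B$ has limiting average $\widehat\mu(B)$. The number of ordered
pairs $(u,v)$ of adjacent probes of round $k$ with $\phi(x_u)\in B$ and
$\phi(x_v)\in B'$ has limiting average $\kappa(B\times B')$.
\item The anchors satisfy the hypothesis of Lemma~\ref{lem:quotient}.
\end{enumerate}
\end{lemma}

\begin{proof}
The neighbors of a point inserted with feature $x$ are born according to a
Poisson process of rate $D_{\cW}(x)>0$. The common neighbors of two points
inserted with features $x$ and $y$ are born according to one of rate
$\langle W_x,W_y\rangle$. The strong law of large numbers and the Mecke formula
now give (b), and show that all Poisson points have infinite degree. All other
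vertices have degree one, so the isolated edges are the dust edges, and the
strong law gives (a).

For (c), condition on the birth times and features of the anchors, which fixes
$\phi$. Each of the countably many counts is then independent and identically
distributed over the rounds. By the Mecke formula, the means are
$\widehat\mu(B)$ and $\kappa(B\times B')$, and the strong law applies again.

For (d), take a countable base of open balls $O$ in $L^2(\mu)$. Each set
$\{x:W_x\in O\}$ is measurable, and it either is null or almost surely contains
the feature of an anchor. If $x$ avoids all the null sets among these, then
every basic ball containing $W_x$ contains some $W_{x_a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identify}]
That (2) implies (1) follows from the invariance properties noted in
Section~\ref{sec:prelim}. Assume (1). It is enough to define the maps almost
everywhere, since they can be extended by a constant.

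We first make a standard reduction for each of the two graphexes. Restrict it
to its degree support, so that its marginal is positive almost everywhere. A
function that is measurable for a product $\sigma$-algebra is measurable with
respect to countably many rectangles. So there are measurable sets
$A_1,A_2,\dots$ such that $W$ and $S$ factor measurably through the map
$x\mapsto(1_{A_k}(x))_k$. Include among them the set $\Omega'$ of
Definition~\ref{def:graphex} and a countable cover by sets of finite measure.
Our graphex is then the pullback of a graphex over $\{0,1\}^{\NN}$ with the
image measure. After discarding a Borel null set, we may therefore assume that
both spaces are standard Borel and that $0<D_{\cW_i}<\infty$ everywhere.

By (1), the labeled graphs $\cG_\infty(\cW_1)$ and $\cG_\infty(\cW_2)$ have the
same law. In each construction, the Poisson points, edges, leaves, and dust
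form a random element of a standard Borel space, which has a regular
conditional law given the labeled graph. Sampling the graph first, we can thus
run both constructions on one probability space with
$\cG_\infty(\cW_1)=\cG_\infty(\cW_2)$ almost surely. Fix an outcome for which
the graphs are equal and Lemma~\ref{lem:read} holds for both graphexes.

By (a), $I_1=I_2$, and the two constructions have the same anchors and the same
probes. So $\phi_1$ and $\phi_2$ map into the same space $\widehat\Omega$. By
(b), each probe has the same coordinates in both constructions. By (c),
$\widehat\mu_1$ and $\widehat\mu_2$ agree on boxes, and $\kappa_1$ and $\kappa_2$
agree on products of boxes. The boxes $\{z_*>1/n\}$ have finite measure and
exhaust $\widehat\Omega$, so $\widehat\mu_1=\widehat\mu_2$ and
$\kappa_1=\kappa_2$. Hence \eqref{eq:quotient} defines the same
$\widehat{\cW}$ for $i=1$ and $i=2$. By (d) and Lemma~\ref{lem:quotient}, it is
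a graphex, and $\cW_i=\widehat{\cW}^{\phi_i}$ almost everywhere.
\end{proof}

\end{document}
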